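\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\shard}{\mathrm{shard}}
\newcommand{\undim}{\underline{\mathrm{dim}}\,}
\newcommand{\wG}{\widetilde{G}}

\title[Weak exceptional sequences in Dynkin type]{Weak exceptional sequences over preprojective algebras of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 17B22, 05C10}

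\begin{document}

\begin{abstract}
Hanson and You classified the weak exceptional sequences over the preprojective algebra of type $A_n$ and showed that, for $n\geq 2$, the longest ones have length $2n-2$. We classify these sequences in every simply-laced Dynkin type. The classification comes from a criterion, in terms of convex orders on the positive roots, for two bricks to have no extensions. We then prove that the maximum length in type $D_n$ is $\lfloor 5n/2\rfloor-4$, which exceeds $2n-2$ for all $n\geq 6$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over a field $K$. A \emph{weak exceptional sequence}, in the sense of Sen \cite{Sen}, is a sequence $(X_k,\ldots,X_1)$ of $\Lambda$-modules with trivial endomorphism rings and no self-extensions, such that $\Hom$ and $\Ext^1$ from $X_i$ to $X_j$ vanish whenever $i<j$. If $\Lambda$ is hereditary, then $k$ is at most the number of simple modules. For other algebras $k$ can be larger, and Sen raised the problem of finding its largest value.

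Hanson and You \cite{HY} solved this problem for the preprojective algebra $\Pi(A_n)$ and some of its quotients. They put the weak exceptional sequences in bijection with ``clockwise-ordered arc diagrams'' on $n+1$ nodes \cite[Section~6]{HY}. These diagrams are planar bipartite graphs, and it follows that the maximum length is $2n-2$ for $n\geq 2$. Hanson \cite{Han} determined which of the sequences come from $\tau$-exceptional sequences. Both papers rely on the fact that the bricks over $\Pi(A_n)$ are string modules. This fails in the other Dynkin types (see \cite{Asai} for type D), and we know of no earlier classification or computation of the maximum length outside type A.

Our first main result (Theorem~\ref{thm:weak}) classifies the weak exceptional sequences over the preprojective algebra of any Dynkin diagram of type A, D or E. Arcs are replaced by Reading's ``shards''. The theorem rests on the following criterion (Theorem~\ref{thm:ext}). A convex order on the positive roots determines a brick $M_\beta$ for each positive root $\beta$. For $\alpha<\beta$, we show that $\Ext^1(M_\alpha,M_\beta)\neq 0$ exactly when $\alpha+\beta$ is a sum of pairwise orthogonal roots lying strictly between $\alpha$ and $\beta$. Such a sum has one, two or three terms. The first two cases are the counterparts of the contested endpoints and crossings of \cite{HY}. The third does not occur in type A.

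Our second main result (Theorem~\ref{thm:length}) is that, for $n\geq 4$, the maximum length of a weak exceptional sequence over $\Pi(D_n)$ is
\[
\left\lfloor \frac{5n}{2}\right\rfloor-4 .
\]
This agrees with the type A value $2n-2$ for $n=4,5$ and is larger from $n=6$ on. As in \cite{HY}, the upper bound comes from planarity and Euler's formula. The new feature is that the relevant graph may become planar only after two of its vertices are identified. We do not determine the maximum length in types $E_6$, $E_7$ and $E_8$, although Theorem~\ref{thm:weak} reduces this to a finite computation with roots. We also do not treat quotient algebras.

The closest precedent for Theorem~\ref{thm:ext} lies in the theory of KLR algebras. There, the cuspidal modules attached to a ``simple pair'' of roots commute \cite{Oh,OS}, and Oh proved the converse for reduced words adapted to a quiver \cite{Oh}. Our condition on $\alpha$ and $\beta$ is a form of this simplicity. The easier half of our theorem is an analog of the straightening law of Levendorskii and Soibelman \cite{LS}. The other half is proved here for all convex orders, as the application requires. Our arcs in type D are a centrally symmetric version of those of Reading \cite{Rea2}. The extremal examples use the rotating projections of Goodman and Pollack \cite{GP}. In type A, collections of noncrossing arcs and segments have also been related to 2-Calabi--Yau categories in \cite{BDL,BP}.

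\section{Bricks and weak exceptional sequences}\label{sec:background}

In this section, we fix notation and recall the homological facts we need. All modules are finite-dimensional. A module is a \emph{brick} if its endomorphism ring is a division ring.

\begin{definition}\cite{Sen}
A sequence of modules $(X_k,\ldots,X_1)$ is a \emph{weak exceptional sequence} of \emph{length} $k$ if
\begin{enumerate}
\item $\End(X_i)\cong K$ for all $i$,
\item $\Hom(X_i,X_j)=0$ for all $i<j$, and
\item $\Ext^1(X_i,X_j)=0$ for all $i\leq j$.
\end{enumerate}
We write $\weak(\Lambda,k)$ for the set of such sequences over $\Lambda$, up to isomorphism.
\end{definition}

Let $\Delta$ be a simply-laced Dynkin diagram. Choose an orientation $Q$, and let $\overline{Q}$ be obtained by adding a reverse arrow $a^*$ for each arrow $a$. The \emph{preprojective algebra} is $\Pi=\Pi(\Delta)=K\overline{Q}/(\sum_a aa^*-a^*a)$. Let $\Phi\subseteq V$ be the root system of $\Delta$, with positive roots $\Phi^+$, simple roots $\alpha_i$, simple reflections $s_i$, and inner product normalized by $(\beta,\beta)=2$ for $\beta\in\Phi$. We regard dimension vectors as elements of $V$, so the simple module $S_i$ has dimension vector $\alpha_i$.

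\begin{proposition}\label{prop:CB}\
\begin{enumerate}
\item \cite[Lemma~1]{CB} For all $\Pi$-modules $M$ and $N$,
\[
(\undim M,\undim N)=\dim\Hom(M,N)+\dim\Hom(N,M)-\dim\Ext^1(M,N).
\]
\item \cite[Theorem~1.2]{IRRT} If $X$ is a brick over $\Pi$, then $\undim X\in\Phi^+$ and $\End(X)\cong K$.
\end{enumerate}
\end{proposition}

In particular, bricks over $\Pi$ have no self-extensions.

We also use the reflection functors of Baumann and Kamnitzer. At a vertex $i$, the arrows of a module $M$ assemble (with suitable signs) into a complex
\[
M_i\xrightarrow{\ \mathrm{out}\ }\bigoplus_{j\sim i}M_j\xrightarrow{\ \mathrm{in}\ }M_i ,
\]
with $\ker(\mathrm{out})\cong\Hom(S_i,M)$ and $\ker(\mathrm{in})/\mathrm{im}(\mathrm{out})\cong\Ext^1(S_i,M)$. The module $F_iM$ is obtained by replacing $M_i$ with $\mathrm{coker}(\mathrm{out})$. Its incoming map is the projection, and its outgoing map is induced by $\mathrm{out}\circ\mathrm{in}$.

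\begin{proposition}\cite[Section~2]{BK}\label{prop:reflection}
The functor $F_i$ is an equivalence from the modules $M$ with $\Hom(S_i,M)=0$ to the modules $N$ with $\Hom(N,S_i)=0$. For such $M$, one has $\undim F_iM=s_i(\undim M)$.
\end{proposition}

If $\Hom(S_i,M)=0$, then $\mathrm{out}$ is injective, so the outgoing map of $F_iM$ has kernel $\ker(\mathrm{in})/\mathrm{im}(\mathrm{out})$. That is,
\begin{equation}\label{eq:socle}
\Hom(S_i,F_iM)\cong\Ext^1(S_i,M).
\end{equation}

\section{Shards and convex orders}\label{sec:shards}

We now recall how the bricks over $\Pi$ are encoded by the Coxeter arrangement in $V^*$.

\begin{definition}\cite{Rea1}
Let $\beta\in\Phi^+$. Cut the hyperplane $\beta^\perp\subseteq V^*$ along $\gamma^\perp$ for every $\gamma$ such that $\gamma$ and $\beta-\gamma$ are both positive roots. The closures of the resulting regions are the \emph{shards} of $\beta^\perp$.
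\end{definition}

For a module $M$, let $\Stab(M)$ be the set of $\theta\in V^*$ which vanish on $\undim M$ and are nonnegative on the dimension vectors of all submodules of $M$.

\begin{proposition}\label{prop:shards}\textnormal{(\cite[Theorem~6]{Tho}, see also \cite{DST})}
For each $\beta\in\Phi^+$, the map $\Stab$ is a bijection from the bricks of dimension vector $\beta$ to the shards of $\beta^\perp$.
\end{proposition}

\begin{definition}
A \emph{sweep} is a continuous path $(\theta_t)_{t\in[0,1]}$ in $V^*$ such that $\theta_0$ is positive on $\Phi^+$, $\theta_1=-\theta_0$, each $\beta\in\Phi^+$ vanishes at exactly one time $t_\beta$, and these times are distinct. We write $\alpha<\beta$ if $t_\alpha<t_\beta$. The point $\theta_{t_\beta}$ lies in a unique shard, and we denote the corresponding brick by $M_\beta$.
\end{definition}

The order $<$ is \emph{convex}: if $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are positive roots, then $\gamma+\gamma'$ lies between $\gamma$ and $\gamma'$. The orders that arise are those given by the reduced words of the longest element of the Weyl group.

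By \cite{Miz}, the chambers met by a sweep correspond to a maximal chain of torsion classes, and every maximal chain arises in this way. The bricks $M_\beta$ are the brick labels of this chain \cite{IRRT,Tho}. Parts (1) and (2) below are the standard properties of such labels. Part (3) follows from Demonet's bijection between maximal chains of torsion classes and maximal Hom-orthogonal sequences of bricks \cite[Appendix]{KD}.

\begin{proposition}\label{prop:sweeps}\
\begin{enumerate}
\item For any sweep, $\Hom(M_\alpha,M_\beta)=0$ whenever $\alpha<\beta$.
\item For any sweep, every module $E$ has a filtration $0=E_0\subset\cdots\subset E_r=E$ with $E_j/E_{j-1}\cong M_{\gamma_j}$ and $\gamma_1\leq\cdots\leq\gamma_r$.
\item Let $X_1,\ldots,X_k$ be bricks with $\Hom(X_i,X_j)=0$ for all $i<j$. Then there are a sweep and roots $\beta_1<\cdots<\beta_k$ such that $X_i\cong M_{\beta_i}$ for all $i$.
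\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:rotate}
Consider a sweep with order $\beta_1<\cdots<\beta_l$ on $\Phi^+$, and write $\beta_1=\alpha_i$. Then there is a sweep with order $s_i\beta_2<\cdots<s_i\beta_l<\alpha_i$ and bricks $F_iM_{\beta_2},\ldots,F_iM_{\beta_l},S_i$.
\end{lemma}

\begin{proof}
The first root of a sweep is simple, so $M_{\beta_1}=S_i$ and $\Hom(S_i,M_{\beta_j})=0$ for $j\geq2$. By Proposition~\ref{prop:reflection}, the listed modules are bricks with the listed dimension vectors, and they satisfy the hypothesis of Proposition~\ref{prop:sweeps}(3).
\end{proof}

\section{Extensions between bricks}\label{sec:ext}

In this section, we determine when $\Ext^1(M_\alpha,M_\beta)$ vanishes and deduce the classification of weak exceptional sequences.

\begin{definition}\label{def:obstruction}
Fix a sweep and let $\alpha<\beta$. An \emph{obstruction} for $(\alpha,\beta)$ is a set of pairwise orthogonal roots $\gamma_1,\ldots,\gamma_r$ such that
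\[
\alpha<\gamma_j<\beta\ \text{ for all } j\qquad\text{and}\qquad\gamma_1+\cdots+\gamma_r=\alpha+\beta .
\]
A set of positive roots is \emph{unobstructed} if no pair of its elements has an obstruction.
\end{definition}

Comparing norms gives $r=2+(\alpha,\beta)\in\{1,2,3\}$. Moreover $(\gamma_j,\alpha+\beta)=2$ and $\gamma_j\notin\{\alpha,\beta\}$, so
\begin{equation}\label{eq:ones}
(\gamma_j,\alpha)=1=(\gamma_j,\beta).
\end{equation}
If $(\alpha,\beta)=-1$, then $\{\alpha+\beta\}$ is an obstruction by convexity. Thus the roots in an unobstructed set have pairwise nonnegative inner products.

\begin{lemma}\label{lem:reduce}
If $\alpha+\beta$ is a sum of roots lying strictly between $\alpha$ and $\beta$, then $(\alpha,\beta)$ has an obstruction.
\end{lemma}

\begin{proof}
Choose such a sum $\gamma_1+\cdots+\gamma_r$ with $r$ minimal. By convexity, two terms with a negative inner product could be replaced by their sum. So all the inner products are nonnegative. Comparing norms gives
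\[
r+\sum_{i<j}(\gamma_i,\gamma_j)=2+(\alpha,\beta)\leq3 .
\]
If the terms are not pairwise orthogonal, then $r=2$ and $(\gamma_1,\gamma_2)=1$. In that case $(\gamma_1,\alpha+\beta)=3$, which is impossible since $\gamma_1\notin\{\alpha,\beta\}$.
\end{proof}

\begin{theorem}\label{thm:ext}
Fix a sweep and let $\alpha<\beta$. Then $\Ext^1(M_\alpha,M_\beta)\neq0$ if and only if $(\alpha,\beta)$ has an obstruction.
\end{theorem}

\begin{proof}
Suppose first that there is a nonsplit sequence $0\to M_\beta\to E\to M_\alpha\to0$. Filter $E$ as in Proposition~\ref{prop:sweeps}(2). If $\gamma_1\leq\alpha$, then $\Hom(M_{\gamma_1},M_\beta)=0$, so the composite $M_{\gamma_1}\hookrightarrow E\to M_\alpha$ is nonzero. This forces $\gamma_1=\alpha$. The composite is then an isomorphism and the sequence splits, a contradiction. Hence $\alpha<\gamma_1$, and dually $\gamma_r<\beta$. Since $\sum_j\gamma_j=\alpha+\beta$, Lemma~\ref{lem:reduce} gives an obstruction.

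Conversely, let $\gamma_1,\ldots,\gamma_r$ be an obstruction. If $\alpha$ is not the first root, apply Lemma~\ref{lem:rotate}. This carries the obstruction to an obstruction. It preserves $(\alpha,\beta)$ and both Hom-spaces between $M_\alpha$ and $M_\beta$, so it preserves $\dim\Ext^1(M_\alpha,M_\beta)$ by Proposition~\ref{prop:CB}(1). We may therefore assume that $\alpha=\alpha_i$ is the first root.

Apply Lemma~\ref{lem:rotate} once more, and set $Y=F_iM_\beta$, $\beta'=s_i\beta$ and $\gamma_j'=s_i\gamma_j$. In the new sweep, $Y$ is the brick of $\beta'$, and each $\gamma'_j$ precedes $\beta'$. Applying $s_i$ to $\alpha+\beta=\sum_j\gamma_j$ gives
\begin{equation}\label{eq:sum}
\beta'=\alpha_i+\gamma_1'+\cdots+\gamma_r'.
\end{equation}
Each $\beta'-\gamma_j'$ is a root by \eqref{eq:ones}, and it is positive by \eqref{eq:sum}. So the shard $\Stab(Y)$ lies on one side of $(\gamma_j')^\perp$. Since $\gamma_j'$ precedes $\beta'$, we have $\theta(\gamma'_j)\leq0$ for all $\theta\in\Stab(Y)$. It now follows from \eqref{eq:sum} that $\theta(\alpha_i)\geq0$ for all $\theta\in\Stab(Y)$.

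If $\Ext^1(S_i,M_\beta)=0$, then $\Hom(S_i,Y)=0$ by \eqref{eq:socle}. By Proposition~\ref{prop:sweeps}(3), some sweep then meets $\Stab(Y)$ after crossing $\alpha_i^\perp$. This gives $\theta\in\Stab(Y)$ with $\theta(\alpha_i)<0$, a contradiction.
\end{proof}

\begin{example}
In type $D_4$ with central vertex $2$, there is a sweep whose order begins
\[
\alpha_2<\alpha_1+\alpha_2<\alpha_2+\alpha_3<\alpha_2+\alpha_4<\alpha_1+2\alpha_2+\alpha_3+\alpha_4 .
\]
The middle three roots form an obstruction for the outer two. So the outer two bricks have an extension, even though their dimension vectors have inner product $1$ and no two-term obstruction exists.
\end{example}

\begin{definition}
Let $\shard(\Delta,k)$ be the set of sequences of shards $(\Sigma_k,\ldots,\Sigma_1)$ with the following property. There are a sweep and an unobstructed set of roots $\beta_1<\cdots<\beta_k$ such that $\theta_{t_{\beta_i}}\in\Sigma_i$ for all $i$.
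\end{definition}

We now prove the classification.

\begin{theorem}\label{thm:weak}
Let $\Delta$ be a Dynkin diagram of type A, D or E, and let $k\in\mathbb{N}$. Then
\[
(X_k,\ldots,X_1)\longmapsto(\Stab(X_k),\ldots,\Stab(X_1))
\]
is a bijection $\weak(\Pi(\Delta),k)\to\shard(\Delta,k)$. In particular, the maximum length of a weak exceptional sequence over $\Pi(\Delta)$ is the maximum size of an unobstructed set, taken over all sweeps.
\end{theorem}

\begin{proof}
Let $(X_k,\ldots,X_1)$ be a weak exceptional sequence. By Proposition~\ref{prop:sweeps}(3), we have $X_i\cong M_{\beta_i}$ for some sweep and some $\beta_1<\cdots<\beta_k$. These roots are unobstructed by Theorem~\ref{thm:ext}. Conversely, if $\beta_1<\cdots<\beta_k$ are unobstructed, then $(M_{\beta_k},\ldots,M_{\beta_1})$ is a weak exceptional sequence by Propositions~\ref{prop:CB} and~\ref{prop:sweeps}(1) and Theorem~\ref{thm:ext}. Injectivity follows from Proposition~\ref{prop:shards}.
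\end{proof}

\begin{remark}
By Theorem~\ref{thm:ext}, once one sweep meets $\Sigma_1,\ldots,\Sigma_k$ in this order, membership in $\shard(\Delta,k)$ can be tested on that sweep alone. In type A, shards correspond to arcs, and $\shard(A_n,k)$ is thereby identified with the set of clockwise-ordered arc diagrams of \cite{HY}.
\end{remark}

\section{Arcs in type D}\label{sec:arcs}

In this section, we associate a graph to an unobstructed set in type $D_n$ and show that its double cover is close to being planar. We write $\Phi=\{\pm e_u\pm e_v\mid 1\leq u<v\leq n\}$. Obstructions are preserved by automorphisms of $\Phi$. We may therefore let a sweep start in any chamber, taking $\Phi^+$ to be the roots which are positive at time $0$.

Fix a sweep and a simple graph $G$ whose vertex set is a subset of $\{1,\ldots,n\}$. We identify an edge $uv$ with the root $e_u+e_v$, and we assume that all these roots are positive. Put $x_u(t)=\theta_t(e_u)$ and $x_{-u}=-x_u$. After perturbing the sweep without changing its order, each $x_u$ has finitely many zeros, and none of them is $0$ or a time $t_\beta$.

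To lighten the notation, \emph{we write $u$ for the function $x_u$, and $u^0$ for $x_u(0)$}. A function \emph{descends in} $(t,t')$ if it is positive at $t$ and negative at $t'$. We use the following fact constantly: for $u\neq v$, each of $u+v$ and $u-v$ has exactly one zero, and changes sign there. The function $u$ itself may change sign several times. However:
\begin{equation}\label{eq:zeros}
\text{if $uv$ is an edge and $t_{uv}$ lies between two zeros of $u$, then $v^0>u^0$.}
\end{equation}
Indeed, $v$ is positive at the earlier zero and negative at the later one, so $v-u$ descends between them.

\begin{definition}
Let $\alpha=uv$ and $\beta=uw$ be edges with $t_\alpha<t_\beta$. We call them \emph{tangled} if $v<u<w$ throughout $[t_\alpha,t_\beta]$.
\end{definition}

Since $v=-u$ at $t_\alpha$ and $w=-u$ at $t_\beta$, the functions $u$ and $v+w$ then both descend in $(t_\alpha,t_\beta)$.

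\begin{lemma}\label{lem:conditions}
The edge set of $G$ is unobstructed if and only if both of the following hold.
\begin{enumerate}
\item[(D1)] If $\alpha=uv$ and $\beta=wz$ are disjoint edges with $t_\alpha<t_\beta$, then $u+z$ and $v+w$ do not both descend in $(t_\alpha,t_\beta)$. (This is required for every naming of the endpoints.)
\item[(D2)] If $\alpha=uv$ and $\beta=uw$ are tangled, then no $z\notin\{u,v,w\}$ satisfies $|z|<|u|$ at both $t_\alpha$ and $t_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A root lies strictly between $\alpha$ and $\beta$ exactly when it descends in $(t_\alpha,t_\beta)$. For disjoint edges, an obstruction is another splitting of $\{u,v,w,z\}$ into two pairs, which gives (D1). For $\alpha=uv$ and $\beta=uw$, equation \eqref{eq:ones} shows that an obstruction has the form $\{e_v+e_w,\,e_u+e_z,\,e_u-e_z\}$. These three roots descend in $(t_\alpha,t_\beta)$ if and only if $w>u>|z|$ at $t_\alpha$ and $v<u<-|z|$ at $t_\beta$. This gives (D2).
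\end{proof}

For the rest of this section, we assume (D1) and (D2). Let $\wG$ be the bipartite double cover of $G$. It has vertices $u$ and $-u$ for each vertex $u$ of $G$, and each edge $uv$ has the two \emph{lifts} $[u,-v]$ and $[v,-u]$.

We draw $\wG$ as follows. The vertex $c$ is placed at the \emph{node} $(x_c(0),0)$. The lift $A=[u,-v]$ has the \emph{time} $t_A=t_{uv}$, at which $x_u=x_{-v}$. It is drawn as an \emph{arc}, that is, as the graph of a continuous function on $[-v^0,u^0]$ joining its two nodes. This arc passes below an intermediate node $c$ if $x_c>x_u$ at time $t_A$, and above it otherwise. All arcs are taken to be in general position.

For a vertex $p$ of $G$ with $p^0>0$, the same rule defines an auxiliary arc $E_p=[p,-p]$, with any zero of $p$ as its time. The choice of zero does not matter. Indeed, if $|c^0|<p^0$, then $p+c$ and $p-c$ both start positive, and at every zero of $p$ the negative one is whichever changes sign first.

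\begin{remark}\label{rem:symmetry}
Replacing each $x_u(t)$ by $-x_u(1-t)$ gives another sweep with the same initial values. This preserves (D1), (D2) and tangledness, and it reflects the drawing in the horizontal axis. We refer to this as \emph{reversal}.
\end{remark}

\begin{lemma}\label{lem:parity}
Let $A=[u,-v]$ and $B=[w,-z]$ be arcs with no common endpoint and with $t_A\leq t_B$. Set $f=w-u$ and $g=z-v$.
\begin{enumerate}
\item The arcs cross an odd number of times if and only if $u^0+z^0>0$, $v^0+w^0>0$, and either both or neither of $f$ and $g$ are positive throughout $[t_A,t_B]$.
\item Suppose that they cross an odd number of times, that $w+z>0$ at $t_A$, and that $u+v<0$ at $t_B$. Then either $u+z$ and $v+w$ both descend in $(t_A,t_B)$, or one of them is positive at $0$, negative at $t_A$, and positive at $t_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two inequalities say that the domains of the arcs overlap. The parity is then determined by which arc is higher at each end of the overlap. If $f(0)>0$, the right end is the node $u$, and $A$ is below $B$ there if and only if $f(t_B)>0$. If $f(0)<0$, the right end is the node $w$, and $A$ is below $B$ there if and only if $f(t_A)>0$. As $f$ changes sign only once, in both cases $A$ is below $B$ at the right end exactly when $f>0$ throughout $[t_A,t_B]$. In the same way, $A$ is above $B$ at the left end exactly when $g>0$ throughout $[t_A,t_B]$.

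(2) We have $(f,g)=(v+w,\,u+z)$ at $t_A$ and $(f,g)=(-u-z,\,-v-w)$ at $t_B$. So if $f$ and $g$ are both positive throughout, we obtain the first alternative. Suppose that neither is. By hypothesis $f+g>0$ at both times, so $f$ is negative at one of the two times and $g$ is negative at the other. Together with the inequalities in (1), this is the second alternative.
\end{proof}

\begin{definition}
Two edges $uv$ and $uw$ form an \emph{odd pair at $u$} if $[u,-v]$ and $[w,-u]$ cross an odd number of times. By the central symmetry of the construction, it is equivalent to ask this of $[v,-u]$ and $[u,-w]$.

Let $p^0>0$. An edge $yz$ not containing $p$ \emph{blocks} $p$ if $|y|<|p|$ at $t_{yz}$ and the functions $y$ and $z$ have the same sign at some zero of $p$.
\end{definition}

\begin{corollary}\label{cor:parity}\
\begin{enumerate}
\item Lifts of disjoint edges cross an even number of times, as do the two lifts of one edge.
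\item Let $\alpha=uv$ and $\beta=uw$ with $t_\alpha<t_\beta$. They form an odd pair if and only if $u^0>0$ and either they are tangled, or $u$ is negative at $t_\alpha$ and positive at $t_\beta$.
\item If a lift of an edge $\gamma$ not containing $p$ crosses $E_p$ an odd number of times, then $\gamma$ blocks $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For disjoint edges, (D1) excludes the first alternative in Lemma~\ref{lem:parity}(2), and the second requires two sign changes. For the two lifts of one edge, $t_A=t_B$ and $g=-f$, so Lemma~\ref{lem:parity}(1) applies.

(2) Apply Lemma~\ref{lem:parity} with $z=u$, so that $f=w-u$ and $g=u-v$. These are both positive throughout $[t_\alpha,t_\beta]$ exactly when the edges are tangled, and in that case $v^0+w^0>0$. If the pair is odd and not tangled, then the second alternative of Lemma~\ref{lem:parity}(2) holds for $u+z=2u$. Conversely, suppose that $u$ is positive at $0$, negative at $t_\alpha$ and positive at $t_\beta$. Then $g(t_\alpha)<0$ and $f(t_\beta)<0$. Both times lie between zeros of $u$, so $v^0,w^0>u^0>0$ by \eqref{eq:zeros}. Hence the pair is odd.

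(3) Write $\gamma=yz$. As the time of $E_p$, choose a zero $\tau$ of $p$ which is after $t_\gamma$ if $p>0$ at $t_\gamma$, and before $t_\gamma$ otherwise. Then Lemma~\ref{lem:parity}(2) applies, and shows that $p+y$ and $p+z$ both descend between these two times. Thus $|y|<|p|$ at $t_\gamma$, and $y$ and $z$ have the same sign at $\tau$.
\end{proof}

The next two lemmas show that odd pairs can be removed at all but one vertex.

\begin{lemma}\label{lem:blocked}
Suppose that $p^0>0$ and that some edge blocks $p$. Then there is a set $R_p$ of edges $pv$, all with $v^0>p^0$, such that two edges at $p$ form an odd pair if and only if exactly one of them lies in $R_p$.
\end{lemma}

\begin{proof}
Let $\gamma=yz$ block $p$. By reversal, we may assume that $p>|y|=|z|$ at $t_\gamma$. Let $\tau$ be the first zero of $p$ after $t_\gamma$, and let $\tau'$ be a zero of $p$ at which $y$ and $z$ have the same sign. If $\tau'>t_\gamma$, this sign is negative, so $p-y$ is positive at $t_\gamma$ and at $\tau'$. If $\tau'<t_\gamma$, this sign is positive, so $p-y$ has already changed from negative to positive by time $t_\gamma$. In both cases $p-y>0$ at $\tau$, and likewise for $z$. We conclude:
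\begin{enumerate}
\item[(a)] $y<p$ and $z<p$ throughout $[t_\gamma,\tau]$, and both $p+y$ and $p+z$ descend in $(t_\gamma,\tau)$.
\end{enumerate}
Suppose that $\beta=pw$ is an edge with $t_\beta>\tau$. Then $w>0$ at $\tau$, so $w\notin\{y,z\}$. Now (a) and (D1) give:
\begin{enumerate}
\item[(b)] neither $y+w$ nor $z+w$ descends in $(t_\gamma,t_\beta)$.
\end{enumerate}

\emph{Step 1: if such an edge $\beta$ exists, then $\tau$ is the first zero of $p$, and $p<0$ at $t_\beta$.} Suppose that $p$ has a zero $\tau''<t_\gamma$. One of $y$ and $z$, say $y$, is positive at $\tau''$. Then $y-p$ descends in $(\tau'',t_\gamma)$, so $y+w=y-p<0$ at $t_\beta$. On the other hand, $w>p$ at $\tau''$ and at $\tau$, hence at $t_\gamma$. So $y+w>0$ at $t_\gamma$, contrary to (b).

Suppose next that $p>0$ at $t_\beta$. Then $p$ has a zero after $t_\beta$, where $w<0$. Thus $w-p$ changes sign after $\tau$, so $w>p$ and $y+w>0$ at $t_\gamma$. At $t_\beta$ we have $y<-p<0$ and $w=-p<0$. This again contradicts (b).

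\emph{Step 2: the case where $\tau$ is the first zero of $p$.} We show that there are no odd pairs at $p$, so that $R_p=\emptyset$ works. By Step 1 and Corollary~\ref{cor:parity}(2), an odd pair must be a tangled pair $\alpha=pv$, $\beta=pw$ with $t_\alpha<\tau<t_\beta$. If $v\in\{y,z\}$, then $t_\gamma<t_\alpha$ by (a), and the descent of $v+w$ contradicts (b). So $v\notin\{y,z\}$. We claim:
\begin{enumerate}
\item[(c)] if $y+w$ is positive at some time in $[t_\gamma,t_\beta]$, then $p<y$ at $t_\beta$ and $|y|>|p|$ at $t_\alpha$. The same holds for $z$.
\end{enumerate}
Indeed, (b) shows that $y+w=y-p$ is then positive at $t_\beta$. As $p+y<0$ at $t_\beta$, we get $|y|<|p|$ there, and (D2) gives the claim.

If $t_\alpha<t_\gamma$, then $w>p>|y|$ at $t_\gamma$, so (c) applies. Thus $p-y$ descends in $(\tau,t_\beta)$, while $p+y$ descends in $(t_\gamma,\tau)$. Both are then positive at $t_\alpha$, contrary to (c).

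So $t_\gamma<t_\alpha$, and $y<p$ at $t_\alpha$ by (a). If $p+y>0$ at $t_\alpha$, then $|y|<p<w$ there, contrary to (c). Hence $p+y$ descends in $(t_\gamma,t_\alpha)$, and so does $p+z$. By (D1), neither $y+v$ nor $z+v$ descends in $(t_\gamma,t_\alpha)$. They are negative at $t_\alpha$, where $v=-p$, so they are negative at $t_\gamma$. That is, $v<-|y|$ at $t_\gamma$. Since $v+w>0$ at $t_\gamma$, we get $y+w>0$ there, and (c) gives $v<p<y$ at $t_\beta$. Now $y-v$ is positive at $t_\gamma$, equals $y+p<0$ at $t_\alpha$, and is positive at $t_\beta$. This is impossible.

\emph{Step 3: the case where $\tau$ is not the first zero of $p$.} By Step 1, every edge at $p$ has its time before $\tau$. Let $R_p$ be the set of those at whose time $p$ is negative. Their times lie between two zeros of $p$, so \eqref{eq:zeros} gives the required inequality.

Let $\alpha=pv$ and $\beta=pw$ with $t_\alpha<t_\beta$. By Corollary~\ref{cor:parity}(2), the pair is not odd if both or neither lie in $R_p$, and it is odd if only $\alpha$ does. Suppose that only $\beta$ does, and choose a zero $\tau''$ of $p$ with $t_\alpha<\tau''<t_\beta$. Then $v-p$ is negative at $t_\alpha$ and at $\tau$. Also $w-p$ is positive at $t_\beta$ and negative at $\tau$, so it is positive before $t_\beta$. Hence the pair is tangled, and therefore odd.
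\end{proof}

\begin{lemma}\label{lem:unblocked}
Suppose that $0<p^0<q^0$ and that no edge blocks $p$. Then there are no odd pairs at $q$.
\end{lemma}

\begin{proof}
If $c^0>p^0$, then $c+p$ and $c-p$ both start positive. Let $J_c$ be the open interval between their zeros. Then $c>|p|$ before $J_c$, $|c|<|p|$ on $J_c$, and $c<-|p|$ after $J_c$. In particular, $J_c$ contains every zero of $c$ and no zero of $p$.

Suppose that $\alpha=qv$ and $\beta=qw$ form an odd pair, with $t_\alpha<t_\beta$. If $q$ is negative at $t_\alpha$ and positive at $t_\beta$, then $t_\alpha$ lies between two zeros of $q$. So $t_\alpha\in J_q$, and $v^0>q^0$ by \eqref{eq:zeros}. As $|v|=|q|$ at $t_\alpha$, we also have $t_\alpha\in J_v$. Hence $q$ and $v$ have the same sign at every zero of $p$, and $\alpha$ blocks $p$. This is a contradiction, so $\alpha$ and $\beta$ are tangled.

Suppose that $v=p$. Then $p<0$ at $t_\alpha$, so $p$ has a zero before $t_\alpha$. At that zero $q+p$ and $p+w$ are positive, so $q$ and $w$ are positive. At $t_\beta$ we have $p<q<0$. Thus $\beta$ blocks $p$, a contradiction. The case $w=p$ follows by reversal.

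Now $p\notin\{v,w\}$. By (D2) and reversal, we may assume that $t_\alpha\in J_q$. Let $\tau$ be a zero of $p$. Since $\alpha$ does not block $p$, the signs of $q$ and $v$ at $\tau$ are opposite. There are two cases.
\begin{itemize}
\item If $\tau<t_\alpha$, then $v<0<q$ at $\tau$. As $v+w>0$ at $\tau$, we get $w>0$ there.
\item If $\tau>t_\alpha$, then $q<0<v$ at $\tau$. Tangledness forces $\tau>t_\beta$. So $v+w<0$ at $\tau$, and we get $w<0$ there.
\end{itemize}
In both cases $q$ and $w$ have the same sign at $\tau$. Since $\beta$ does not block $p$, we must have $|p|<|q|$ at $t_\beta$, and so $v<q<-|p|$ there. But $|v|<|p|$ at $t_\alpha$. Therefore one of $v+p$ and $v-p$ descends in $(t_\alpha,t_\beta)$. This function equals $v$ at $\tau$. So $v>0$ at $\tau$ in the first case and $v<0$ at $\tau$ in the second, a contradiction.
\end{proof}

For a vertex $p$ of $G$, let $\wG/p$ be the graph obtained from $\wG$ by identifying $p$ and $-p$. It is again simple. We use the Hanani--Tutte theorem \cite{Cho,Tut}: a graph is planar if it has a drawing in which any two edges with no common endpoint cross an even number of times.

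\begin{proposition}\label{prop:planar}
If the edge set of $G$ is unobstructed, then either $\wG$ is planar or $\wG/p$ is planar for some vertex $p$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:parity}, if two lifts with no common endpoint cross an odd number of times, then they come from an odd pair at a vertex $u$ with $u^0>0$.

Suppose that such a vertex $u$ is blocked, and let $uv\in R_u$. The node $-u$ lies strictly between the ends of $[u,-v]$, and the node $u$ lies strictly between the ends of $[v,-u]$. Move each of these two arcs to the other side of that node. Such a move changes the parity of the crossing number only with the arcs ending at the node. Do this for every edge in $R_u$. By Lemma~\ref{lem:blocked}, no odd pairs at $u$ remain. The parity between the two lifts of $uv$ is changed twice, and no other pair of arcs without a common endpoint is affected.

If every vertex $u$ with $u^0>0$ is blocked, we correct all of them in this way, and $\wG$ is planar by the Hanani--Tutte theorem. Otherwise, let $p$ be the unblocked vertex for which $p^0$ is positive and minimal. Correct the vertices $u$ with $0<u^0<p^0$. By Lemma~\ref{lem:unblocked}, all remaining odd pairs are at $p$. By Corollary~\ref{cor:parity}(3), the arc $E_p$ crosses each lift not ending at $\pm p$ an even number of times, and the corrections do not change this. Now drag the node $-p$ along $E_p$ to $p$, prolonging the arcs which end there. The result is a drawing of $\wG/p$ in which edges with no common endpoint cross an even number of times. Hence $\wG/p$ is planar.
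\end{proof}

\section{Weak exceptional sequences in type D}\label{sec:length}

In this section, we compute the maximum length of a weak exceptional sequence over $\Pi(D_n)$. We begin with the upper bound for graphs.

\begin{proposition}\label{prop:upper}
Let $G$ be a graph as in Section~\ref{sec:arcs}, with $m\geq1$ vertices and $e$ edges. If its edge set is unobstructed, then $e\leq\max\{2m-2,\ \lfloor5m/2\rfloor-4\}$.
\end{proposition}

\begin{proof}
Assume that $e>2m-2$, so that $m\geq5$. The bipartite graph $\wG$ has $2m$ vertices and more than $4m-4$ edges, so it is not planar. By Proposition~\ref{prop:planar}, the graph $H=\wG/p$ is planar for some $p$. It has $2m-1$ vertices and $2e$ edges. Let $o$ be the identified vertex, and fix a plane embedding of $H$ with $T$ triangular faces. Since $H-o$ is bipartite, each triangular face has a corner at $o$. Thus $T\leq\deg(o)\leq2m-2$. All other faces have length at least $4$, so Euler's formula gives
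\[
2e\leq2(2m-1)-4+T/2\leq5m-7 .
\]
This proves the result when $m$ is even. When $m$ is odd, it suffices to rule out $2e=5m-7$.

Suppose that equality holds. Then $o$ is adjacent to every other vertex, and every corner at $o$ belongs to a triangular face. So $H-o$ is outerplanar and has a Hamiltonian cycle, of length $2m-2$. An outerplanar graph has at most one Hamiltonian cycle, so the involution $c\mapsto-c$ preserves this cycle. It fixes no vertex and reverses no edge, so it acts as the rotation by $m-1$ steps. It also exchanges the two sides of the bipartition. Therefore $m-1$ is odd, and $m$ is even.
\end{proof}

We next construct examples which attain the bound.

\begin{proposition}\label{prop:lower}
For each $n\geq4$, some sweep in type $D_n$ has an unobstructed set of size $\lfloor5n/2\rfloor-4$.
\end{proposition}

\begin{proof}
Suppose first that $n=2r+2$. Let $G$ have vertices $p,q,a_1,\ldots,a_r,b_1,\ldots,b_r$ and the following edges:
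\begin{itemize}
\item the path $b_1,a_1,b_2,a_2,\ldots,b_r,a_r$;
\item the edges $qb_1,\ldots,qb_r$ and $qa_r$;
\item an edge from $p$ to every other vertex.
\end{itemize}
There are $(2r-1)+(r+1)+(2r+1)=5n/2-4$ edges. Choose $L\gg N\gg r$, and define points $\xi_c\in\mathbb{R}^2$ by $\xi_{-c}=-\xi_c$ and
\[
\xi_p=(0,N),\quad \xi_q=(2N,4r),\quad \xi_{a_i}=(N,4i)\ \ (i<r),\quad \xi_{a_r}=(N,L),\quad \xi_{-b_i}=(N+2,4i-5).
\]
For every edge $uv$, the second coordinate of $\xi_u+\xi_v$ is positive. Here we draw the lift $[u,-v]$ as the straight segment from $\xi_u$ to $\xi_{-v}$, and we use coordinates $(X,Y)$ on the plane.

We claim that two segments with no common endpoint can meet only if they are $[p,-b_i]$ and $[a_j,-p]$ for some $i$ and $j$, or the negatives of these. Consider first the segments
\[
[a_i,-b_i],\quad[a_i,-b_{i+1}],\quad[a_i,-p],\quad[q,-b_i],\quad[p,-b_i],\quad[q,-p].
\]
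They lie in $X\geq0$ and meet $X=0$ only in endpoints. So they can meet the negatives of segments in this list only in common endpoints. The first two families form a simple zigzag in the strip $N\leq X\leq N+2$. The third family lies to the left of this strip and the fourth to its right. The segment $[p,-b_i]$ enters the strip at a height close to $4i-3$, so it meets the zigzag only at $\xi_{-b_i}$. The segment $[q,-p]$ passes below the zigzag and below every $[p,-b_i]$. It remains to consider $[a_r,-q]$ and its negative. The part of $[a_r,-q]$ in $X\geq-N-2$ lies above $Y=N$, while every segment having no endpoint in common with it lies in the region $X\geq-N-2$, $Y\leq N$. This proves the claim.

If $[p,-b_i]$ and $[a_j,-p]$ meet at a point $\eta$, then $\eta$ lies in $0<X<N$. Hence the closed parallelogram with vertices $\pm\xi_p$ and $\pm\eta$ contains no $\xi_c$ with $c\neq\pm p$. This property and the claim both survive a small generic perturbation of the points which keeps $\xi_{-c}=-\xi_c$. After such a perturbation,
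\[
\theta_t(e_u)=\xi_u\cdot(\sin\pi t,\ \cos\pi t)
\]
defines a sweep in which every edge of $G$ is a positive root.

We verify the conditions of Lemma~\ref{lem:conditions}. At time $t_{uv}$, the level lines of the projection are parallel to $[u,-v]$. If (D1) fails for $\alpha=uv$ and $\beta=wz$, then $w>u=-v>-z$ at $t_\alpha$ and $u<w=-z<-v$ at $t_\beta$. So the line through each of $[u,-v]$ and $[w,-z]$ separates the endpoints of the other, and these segments cross. This contradicts the claim. In the same way, if $uv$ and $uw$ are tangled, then $[u,-v]$ and $[w,-u]$ cross at a point $\eta$, and so $u=p$. If $|z|<|p|$ at both times, then $\xi_z$ lies between the lines of the two lifts of $pv$, and also between those of $pw$. That is, it lies in the parallelogram with vertices $\pm\xi_p$ and $\pm\eta$. We have excluded this, so (D2) holds.

Finally, let $n\geq5$ be odd. Take the example for $n+1$ and delete the vertex $b_1$, which has degree $3$. Restricting the sweep to the remaining coordinates gives an unobstructed set in type $D_n$ of size $5(n+1)/2-7=\lfloor5n/2\rfloor-4$.
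\end{proof}

We are now ready to prove our second main result.

\begin{theorem}\label{thm:length}
Let $n\geq4$. The maximum length of a weak exceptional sequence over $\Pi(D_n)$ is $\lfloor5n/2\rfloor-4$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:weak} and Proposition~\ref{prop:lower}, it remains to bound the size of an unobstructed set $I$. The roots in $I$ have pairwise nonnegative inner products. We reduce to the case of a graph as in the theory of generalized line graphs \cite{CGSS}.

Call a coordinate $j$ \emph{split} if $e_j$ occurs with both signs among the roots of $I$. Two roots containing $e_j$ with opposite signs have a nonnegative inner product only if they are $\varepsilon e_u+e_j$ and $\varepsilon e_u-e_j$ for some $u$ and some sign $\varepsilon$. So a split coordinate $j$ occurs in exactly two roots of $I$, and the other coordinate $u$ of these roots is not split. Let $m\geq1$ be the number of coordinates which are not split. Then exactly $2(n-m)$ roots of $I$ involve a split coordinate. After changing the signs of some of the $e_u$, the other roots of $I$ form the edge set of a graph on $m$ vertices as in Section~\ref{sec:arcs}. Proposition~\ref{prop:upper} now gives
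\[
|I|\leq\max\{2m-2,\ \lfloor5m/2\rfloor-4\}+2(n-m)=2n+\max\{-2,\ \lfloor m/2\rfloor-4\}.
\]
Since $m\leq n$ and $n\geq4$, this is at most $2n+\lfloor n/2\rfloor-4=\lfloor5n/2\rfloor-4$.
\end{proof}

We conclude with the smallest examples.

\begin{example}
For $n=4,5,6,7,8$, the maximum lengths are $6,8,11,13,16$. For $n=4$, the graph in Proposition~\ref{prop:lower} is the complete graph $K_4$. For $n=6$, it is the wheel with hub $p$ and rim $q,b_1,a_1,b_2,a_2$, together with the chord $qb_2$. Its $11$ edges give a weak exceptional sequence over $\Pi(D_6)$, whereas the longest one over $\Pi(A_6)$ has length $10$.
\end{example}

\end{document}
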